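\documentclass{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\II}{\mathbb I}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\q}{\mathfrak q}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\norm}{\mathcal N}
\newcommand{\E}{E_{(a,b,c)}}
\newcommand{\Et}{\widetilde E_{(a,b,c)}}

\begin{document}

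\title{$\Q$-curves, Hecke characters and the equations $x^4+dy^2=z^p$ and $x^2+dy^6=z^p$ for general $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\Q$-curves, Fermat equations}
\subjclass[2020]{11D41, 11F80}

\begin{abstract}
Let $d$ be a positive square-free integer. We prove that $x^4+dy^2=z^p$ has no non-trivial primitive solutions for large primes $p$ unless $d$ belongs to an explicit set of density zero, contained in the class $7$ modulo $8$. For every $d$ we exclude the solutions with $z$ odd when $p$ is large, and all solutions for a positive proportion of primes $p$. Similar results hold for $x^2+dy^6=z^p$ when $d\neq5$. The bounds are effective. The main step shows that a newform congruent to the Frey curve modulo a large prime comes from another member of the same one-parameter family of $\Q$-curves. We also construct, with the least possible conductor, the Hecke character needed to extend the Galois representation to $\Gal_\Q$, for any quadratic field and any rational quadratic twist.
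\end{abstract}

\maketitle

\section*{Introduction}

The modular method, which grew out of Wiles' work on Fermat's last theorem, is the main tool for studying generalized Fermat equations with a varying exponent. This article concerns the equations
\begin{equation}\label{eq:1}
x^4+dy^2=z^p
\end{equation}
and
\begin{equation}\label{eq:2}
x^2+dy^6=z^p,
\end{equation}
where $d$ is a positive square-free integer and $p$ is a prime. An integral solution $(a,b,c)$ is \emph{primitive} if $\gcd(a,b,c)=1$, which makes $a$, $db$, $c$ pairwise coprime. It is \emph{non-trivial} if $abc\neq0$. For fixed $p\ge5$ there are finitely many primitive solutions, by Darmon and Granville \cite{DG}. The $abc$ conjecture predicts that, for each $d$, there are no non-trivial ones once $p$ is large.

For equation \eqref{eq:1} this prediction was proved by Ellenberg \cite{Ell} when $d=1$, and by Dieulefait and Jim\'enez Urroz \cite{DJ} when $d=2,3$ (see also \cite{BEN}). For equation \eqref{eq:2} it was proved by Bennett and Chen \cite{BC} when $d=1$, and by Koutsianas \cite{Ko} when $d=3$. Pacetti and Villagra Torcomian \cite{PV1} gave a procedure which can be tried on any given $d$. They constructed a Hecke character of $K=\Q(\sqrt{-d})$ relating the Frey curve to an explicit space of newforms, and by computing such spaces they settled $d=5,6,7$ for \eqref{eq:1} and $d=2,6$ for \eqref{eq:2}. Most values $d\le20$ of \eqref{eq:2} are studied in \cite{GPV1}, several of them only for $p$ in certain congruence classes. The strongest general result known to us is due to Golfieri Madriaga, Pacetti and Villagra Torcomian \cite{GPV2}. It covers the \emph{primes} $d$ for which the class number of $K$ is prime to $3$, provided that $d\equiv3\pmod 8$ in the case of \eqref{eq:1}, and that $d\equiv19\pmod{24}$ in the case of \eqref{eq:2}. These values form a set of density zero.

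We prove the prediction for almost all $d$. Call $d$ \emph{exceptional for \eqref{eq:1}} if
\begin{equation}\label{eq:exc1}
u^4+dw^2=2^k\qquad\text{for some odd integers $u,w$ and some $k\ge9$.}
\end{equation}
Throughout the article $N_d=(2d)^{\kappa d^4}$, where $\kappa$ is an effectively computable absolute constant.

\begin{thmA}
Let $d$ be a positive square-free integer.
\begin{enumerate}
\item If $p>N_d$ and \eqref{eq:1} has a non-trivial primitive solution $(a,b,c)$, then $c$ is even and $d$ is exceptional for \eqref{eq:1}.
\item The exceptional values are congruent to $7$ modulo $8$ and have density zero. Those which are prime are congruent to $15$ modulo $16$.
\item For every $d$ there is an effectively computable integer $M_d$ such that \eqref{eq:1} has no non-trivial primitive solutions when $p\equiv-1\pmod{M_d}$.
\end{enumerate}
\end{thmA}

Call $d$ \emph{exceptional for \eqref{eq:2}} if there are coprime positive integers $u,m$ such that
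\begin{equation}\label{eq:exc2}
u^2+m=2^k3^l,\qquad m=4^i9^jd^ew^6\quad(i,j,w\in\Z,\ e\in\{1,5\}),
\end{equation}
where $k\ge3$ or $l\ge4$, and where $v_2(m)\equiv1\pmod 6$ if $d$ is even.

\begin{thmB}
Let $d\neq5$ be a positive square-free integer.
\begin{enumerate}
\item If $p>N_d$ and \eqref{eq:2} has a non-trivial primitive solution $(a,b,c)$, then $\gcd(c,6)>1$ and $d$ is exceptional for \eqref{eq:2}.
\item The exceptional values are congruent to $7$ modulo $8$ or to $2$ modulo $3$, and have density zero.
\item For every $d\ne5$ there is an effectively computable integer $M_d$ such that \eqref{eq:2} has no non-trivial primitive solutions when $p\equiv-1\pmod{M_d}$.
\end{enumerate}
\end{thmB}

We do not prove the full prediction. For exceptional $d$ we only obtain the restriction on $c$ in part (1) and the exponents in part (3), and for $x^2+5y^6=z^p$ we add nothing to \cite{GPV1}. Remark~\ref{rem:limit} describes the obstruction.

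We also strengthen the construction on which \cite{PV1} rests. Let $\psi_t$ be the character of $\Q(\sqrt t)/\Q$. In \cite{PV1}, a Hecke character with ${}^\tau\chi=\chi\psi_t$ is built over imaginary quadratic fields when $-t$ equals $2$ or is a prime congruent to $3$ modulo $4$. The case $t=-2$ is extended to all real quadratic fields in \cite{PV2}. Theorem~\ref{thm:char} treats every quadratic field and every $t$, and it determines the least possible conductor.

The article is organized as follows. Section~\ref{sec:strategy} outlines the method, and Section~\ref{sec:curves} describes the two families of $\Q$-curves. The Hecke character is constructed in Section~\ref{sec:char} and is used in Section~\ref{sec:ext} to attach a newform to a solution. Section~\ref{sec:forms} classifies the newforms that can occur for large $p$. Part (1) of Theorems A and B is proved in Sections~\ref{sec:eq1} and~\ref{sec:eq2}, and parts (2) and (3) in Section~\ref{sec:exc}.

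\section{General strategy}\label{sec:strategy}

Since $d$ is arbitrary, we cannot compute the relevant spaces of newforms. We argue in three steps instead.
\begin{enumerate}
\item \textbf{Attach a newform.} As in \cite{PV1}, a solution gives a newform $g$ whose level is bounded in terms of $d$.
\item \textbf{Recover a curve of the same family.} For large $p$, the form $g$ comes from a $\Q$-curve with the same shape as the Frey curve. Such a curve has a \emph{rational} parameter $T_0$, and $0<T_0<1$ because $K$ is imaginary.
\item \textbf{Determine the parameter.} The ramification of $g$ constrains the numerator and the denominator of $T_0$. A small denominator leaves finitely many values of $T_0$, independently of $d$. A large one makes $d$ exceptional.
\end{enumerate}
The passage from a newform to an elliptic curve for large $p$ goes back to Mazur (see \cite{Si}), and underlies asymptotic results such as those of Freitas and Siksek \cite{FS}. For our equations, it was shown in \cite{GPV2} that $g$ yields an elliptic curve over $K$ rather than a quaternionic surface. That article then classifies the curves over $K$ with a rational torsion point, under its hypotheses on $d$. Our gain comes from keeping the isogeny to the conjugate curve as well.

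\subsection*{Notation}
We write $K=\Q(\sqrt{-d})$, and $\tau\in\Gal_\Q$ for complex conjugation. To handle both equations at once, put $r=2$ for \eqref{eq:1} and $r=3$ for \eqref{eq:2}, and let $\psi=\psi_{-r}$. Valuations $v_\q$ have image $\Z$. We fix an embedding $\Qb\subset\Qb_p$. A prime $p$ is \emph{large} if $p>N_d$; the constant $\kappa$ is increased finitely many times along the way. In Sections~\ref{sec:ext}--\ref{sec:eq2} all implied constants are absolute and effective.

\section{$\Q$-curves and properties of $\E$ and $\Et$}\label{sec:curves}

\subsection{Two families}
For $s\neq0,1$ consider the curve $E_s$ given by
\begin{align*}
r=2:&\quad y^2=x^3+2x^2+sx, & \Delta&=64s^2(1-s), & j&=\frac{64(4-3s)^3}{s^2(1-s)},\\
r=3:&\quad y^2+3xy+sy=x^3, & \Delta&=27s^3(1-s), & j&=\frac{27(9-8s)^3}{s^3(1-s)}.
\end{align*}
Let $\omega_s$ be its usual invariant differential. The point $(0,0)$ generates a subgroup $C_s$ of order $r$. Over $\Qb$, an elliptic curve with $j\neq0,1728$ together with a subgroup of order $r$ is isomorphic to $(E_s,C_s)$ for a unique $s$. Indeed, $s=4a_4/a_2^2$ for the model $y^2=x^3+a_2x^2+a_4x$, and $s=27a_3/a_1^3$ for the model $y^2+a_1xy+a_3y=x^3$.

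\begin{lemma}\label{lem:isog}
There is an isogeny $\mu_s:E_{1-s}\to E_s$ with kernel $C_{1-s}$ such that $\mu_s^*\omega_s=\sqrt{-r}\,\omega_{1-s}$. It satisfies $\mu_s\mu_{1-s}=-r$. If $s\in\Qb$ and $\sigma\in\Gal_\Q$, then $\sigma(\mu_s)=\psi(\sigma)\mu_{\sigma(s)}$.
\end{lemma}

\begin{proof}
V\'elu's formulas give a model of $E_{1-s}/C_{1-s}$ whose differential pulls back to $\omega_{1-s}$, and whose invariants are $c_4=r^2c_4(E_s)$ and $c_6=-r^3c_6(E_s)$ (compare \cite[Propositions 2.2 and 2.3]{PV1}). Rescaling by $\sqrt{-r}$ gives $\mu_s$. The two identities follow because, in characteristic zero, an isogeny is determined by its effect on differentials.
\end{proof}

In particular $E_s$ is a $\Q$-curve when $s$ lies in
\[
\cS=\{s\in K: s+\bar s=1\}.
\]
For $s\in\cS$ put $T(s)=1/(4s\bar s)$. If $2s=1+y\sqrt{-d}$, then $T(s)=1/(1+dy^2)$. The curve $E_{1/2}$ has complex multiplication, since its $j$-invariant is $8000$ or $54000$. For every other $s\in\cS$,
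\begin{equation}\label{eq:T}
0<T(s)<1\qquad\text{and}\qquad T(s)(1-T(s))\in d\,\Q^{\times2}.
\end{equation}

\begin{lemma}\label{lem:val}
Let $s\in\cS$, let $q$ be a prime and let $h=v_q(4T(s))$.
\begin{enumerate}
\item If $h\ge0$, then $v_\q(s)=v_\q(1-s)=-h\,v_\q(q)/2$ for each $\q\mid q$.
\item If $h<0$, then $q$ splits in $K$, and $(v_\q(s),v_\q(1-s))$ equals $(0,-h)$ at one prime above $q$ and $(-h,0)$ at the other.
\item Put $h'=v_q(256\,T(s))$ if $r=2$, and $h'=v_q(108\,T(s))$ if $r=3$. If $h'\ge0$, then $j(E_s)$ is integral above $q$. If $h'<0$, its valuations at the two primes above $q$ are $h'$ and $rh'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two parts follow from the Newton polygon of $X^2-X+1/(4T(s))$, whose roots are $s$ and $1-s$. In case (1) the formula for $j$ shows that it is integral. In case (2) it gives $v_\q(j)=h'$ at the prime where $s$ is a unit. Since $E_s$ is isogenous to its conjugate, $j$ is integral at one prime above $q$ if and only if it is integral at the other. When $h'<0$, the same formula gives valuation $rh'$ at the second prime.
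\end{proof}

\subsection{The Frey curves}
Let $(a,b,c)$ be a non-trivial primitive solution with $p\ge11$, so that $c>1$. The Frey curves used in \cite{PV1} for \eqref{eq:1} and \eqref{eq:2} are
\[
\E:y^2=x^3+4ax^2+2(a^2+b\sqrt{-d})x,\qquad
\Et:y^2+6b\sqrt{-d}\,xy-4d(a+b^3\sqrt{-d})y=x^3.
\]
We denote either of them by $\cE$. Define $s\in\cS$ and $T=T(s)$ by
\begin{equation}\label{eq:s}
s=\frac{a^2+b\sqrt{-d}}{2a^2},\quad T=\frac{a^4}{c^p}\quad(r=2);\qquad
s=\frac{a+b^3\sqrt{-d}}{2b^3\sqrt{-d}},\quad T=\frac{db^6}{c^p}\quad(r=3).
\end{equation}
Then $\E$ is the quadratic twist of $E_s$ by $2a$, and $\Et$ is isomorphic to $E_s$ over $K$ (rescale by $2b\sqrt{-d}$). The next lemma collects what we need from \cite[Section 2]{PV1}.

\begin{lemma}\label{lem:frey}
\begin{enumerate}
\item Let $\q\nmid2$ if $r=2$, and $\q\nmid6d$ if $r=3$. Then $\cE$ has good reduction at $\q$ if $\q\nmid c$. If $\q\mid c$, it has multiplicative reduction and $p\mid v_\q(\Delta(\cE))$.
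\item If $r=2$, $c$ is odd and $2$ is unramified in $K$, then $\cE$ has conductor exponent $8$ at each prime above $2$.
\item If $r=3$ and $3\mid d$, then $\cE$ has conductor exponent $8$ at the prime above $3$.
\end{enumerate}
\end{lemma}

We will compare congruent curves by means of the following standard facts; see \cite{ST}, \cite[\S5.6]{S1} and \cite{Kr}.

\begin{lemma}\label{lem:inertia}
Let $E$ be an elliptic curve over a finite extension of $\Q_q$ with valuation $v$. Let $p\ge5$ be a prime different from $q$, and let $G$ be the image of inertia acting on $E[p]$.
\begin{enumerate}
\item $p$ divides $\#G$ if and only if $v(j)<0$ and $p\nmid v(j)$.
\item Suppose that $v(j)\ge0$. Then $E$ and $E[p]$ have the same conductor exponent. If $q\neq3$, then $3\mid\#G$ if and only if $3\nmid v(\Delta)$. If $q\ne2$, then $4\mid\#G$ if and only if $v(\Delta)$ is odd.
\end{enumerate}
\end{lemma}

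Note that $v(\Delta)$ modulo $6$ depends neither on the model nor on a quadratic twist.

\section{Construction of the Hecke character}\label{sec:char}

In this section $L$ is any quadratic field, of discriminant $D_L$, and $t$ is any non-zero integer. We write $x\mapsto\bar x$ for the non-trivial automorphism of $L$, $\norm$ for the norm and $(\ ,\ )_q$ for the Hilbert symbol. For a Hecke character $\chi$ of $L$, put ${}^\tau\chi(x)=\chi(\bar x)$. Problem~1 of \cite{PV1} asks for a character such that ${}^\tau\chi=\chi\cdot(\psi_t\circ\norm)$, or in Galois terms ${}^\tau\chi=\chi\psi_t$ on $\Gal_L$.

If the prime $q$ is unramified in $L$, let $n_q$ be the exponent of $q$ in the conductor of $\psi_t$. If $q$ ramifies and $\q\mid q$, let
\[
n_q=\begin{cases}
0&\text{if $t$ is a square in $L_\q$},\\
v_q(D_L)&\text{if $L_\q(\sqrt t)/L_\q$ is quadratic and unramified},\\
7-v_2(D_L)&\text{if $L_\q(\sqrt t)/L_\q$ is ramified (which forces $q=2$)}.
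\end{cases}
\]

\begin{thm}\label{thm:char}
Let $\ff$ be a non-zero integral ideal of $L$. There is a finite order Hecke character $\chi$ with ${}^\tau\chi=\chi\psi_t$, whose conductor has finite part dividing $\ff$, if and only if $\max_{\q\mid q}v_\q(\ff)\ge n_q$ for every prime $q$.
\end{thm}

That all obstructions are local is an instance of the principle behind Tate's theorem on lifting projective representations \cite[\S6]{S2}. We give a direct proof, which involves neither the units nor the class group of $L$.

\begin{proof}
Let $\II_L$ be the id\`ele group. Let $U\subset\II_L$ be the product of the identity component of $(L\otimes\mathbb R)^\times$ with the local units congruent to $1$ modulo $\ff$, and let $U_q$ be its component at $q$. On the subgroup $H=\{\bar x/x:x\in\II_L\}$ define
\[
\chi_0(\bar x/x)=\psi_t(\norm x).
\]
This is well defined, since the norm of a rational id\`ele is a square. We look for a character of the finite group $\II_L/L^\times U$ which agrees with $\chi_0$ on $H$. It exists if and only if $\chi_0$ is trivial on $H\cap L^\times U$. We claim that this happens if and only if, for each prime $q$,
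\begin{equation}\label{eq:local}
(t,\norm x)_q=1\quad\text{for all }x\in(L\otimes\Q_q)^\times\text{ with }\bar x/x\in U_q.
\end{equation}

\noindent{\bf Compatibility.} Condition \eqref{eq:local} is clearly necessary. Assume it, and let $\bar x/x=\alpha u$ with $\alpha\in L^\times$ and $u\in U$. The rational number $\norm\alpha=\norm u^{-1}$ is positive and is a unit at all primes, so it equals $1$. By Hilbert's theorem 90, $\alpha=\bar y/y$ with $y\in L^\times$. Replacing $x$ by $x/y$ does not change $\psi_t(\norm x)$, so we may suppose that $\bar x/x\in U$. Then $\norm x$ is positive at infinity, and \eqref{eq:local} gives $\psi_t(\norm x)=1$.

\smallskip
\noindent{\bf Local conditions.} Let $n=\max_{\q\mid q}v_\q(\ff)$. We show that \eqref{eq:local} is equivalent to $n\ge n_q$. A group $1+q^n\mathcal O$ is understood to be $\mathcal O^\times$ when $n=0$.

If $q$ splits and $x=(x_1,x_2)$, then $\bar x/x\in U_q$ means that $x_2/x_1\in1+q^n\Z_q$. If $q$ is inert, it means that $x\in\Q_q^\times(1+q^n\mathcal O_\q)$. In both cases the norms of these elements are, up to squares, the elements of $1+q^n\Z_q$, as required.

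Let $q$ be ramified, with uniformizer $\pi$, and put $\delta=v_q(D_L)=v_\q(\bar\pi-\pi)$. Up to $\Q_q^\times$, an element $x$ is either a uniformizer, and then $v_\q(\bar x/x-1)=\delta-1$, or $x=1+y\pi$ with $y\in\Z_q$, and then $v_\q(\bar x/x-1)=\delta+2v_q(y)$. Since $x\mapsto(t,\norm x)_q$ is the character of $L_\q(\sqrt t)/L_\q$, this settles the trivial and the unramified cases.

In the ramified case $q=2$ and the character is non-trivial on units. Put $D=D_L/4$. If $\delta=3$, take $\pi=\sqrt D$. Then $\norm(1+y\pi)\equiv1\pmod8$ for even $y$, so \eqref{eq:local} means $n\ge4$. If $\delta=2$, take $\pi=1+\sqrt D$. Then $\norm(1+y\pi)$ is always $1$ or $5$ modulo $8$; it is $5$ if $v_2(y)=1$, and it is $1$ if $4\mid y$. So \eqref{eq:local} means $n\ge5$.
\end{proof}

\begin{remark}
For $L=K$ and $t=-2$, the only odd primes at which $\chi$ has to ramify are the divisors of $d$ congruent to $5$ or $7$ modulo $8$. The character of \cite{PV1} also ramifies at those congruent to $1$ modulo $8$.
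\end{remark}

From now on $\chi$ is a fixed character of $\Gal_K$ with ${}^\tau\chi=\chi\psi$ and conductor dividing $24\sqrt{-d}$. It exists by the theorem. As $\chi^2$ is invariant under $\tau$, it is the restriction of a unique even character $\varepsilon$ of $\Gal_\Q$.

\section{Extension and lowering the level}\label{sec:ext}

For $s\in\cS$ and $\sigma\in\Gal_\Q$, define an operator $\phi_s(\sigma)$ on $E_s(\Qb)$ by
\[
\phi_s(\sigma)=\sigma\quad\text{if }\sigma\in\Gal_K,\qquad \phi_s(\sigma)=\mu_s\circ\sigma\quad\text{otherwise}.
\]
By Lemma~\ref{lem:isog} and the equality $\psi(\tau)=-1$, the map $\phi=\phi_s$ satisfies
\begin{equation}\label{eq:rel}
\phi(\tau)^2=r,\qquad \phi(\tau\sigma)=\phi(\tau)\phi(\sigma)=\psi(\sigma)\,\phi(\tau\sigma\tau^{-1})\phi(\tau)\qquad(\sigma\in\Gal_K).
\end{equation}
Define $\gamma:\Gal_\Q\to\Qb^\times$ by $\gamma(\sigma)=\chi(\sigma)$ and $\gamma(\tau\sigma)=\chi(\sigma)/\sqrt r$ for $\sigma\in\Gal_K$. We have $\Gal_\Q=\Gal_K\rtimes\langle\tau\rangle$. Hence a map $\phi:\Gal_\Q\to{\rm GL}_2(\Qb_p)$ which is multiplicative on $\Gal_K$ satisfies \eqref{eq:rel} if and only if $\gamma\phi$ is a representation. Letting $\phi_s$ act on the $p$-adic Tate module, we obtain a representation
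\[
\rho_s=\gamma\phi_s:\Gal_\Q\to{\rm GL}_2(\Qb_p)
\]
extending $\rho_{E_s,p}\otimes\chi$. By the Weil pairing, its determinant is $\varepsilon$ times the cyclotomic character.

Let now $s$ come from a solution, as in \eqref{eq:s}. Put $\rho=\rho_s\otimes\psi_{2a}$ if $r=2$, and $\rho=\rho_s$ if $r=3$. Then $\rho=\gamma\phi$, where $\phi$ is defined as above from $\cE$ and an isogeny $\tau(\cE)\to\cE$ of degree $r$.

\begin{prop}\label{prop:lower}
If $p$ is large, then $\bar\rho$ is absolutely irreducible and $\bar\rho\simeq\bar\rho_{g,p}$, where $g$ is a newform without complex multiplication, of weight $2$, Nebentypus $\varepsilon$ and level $N$ dividing $6^{O(1)}d^2$.
\end{prop}

\begin{proof}
As $c>1$, Lemma~\ref{lem:val} shows that $j(\cE)$ is not integral, so $\cE$ has no complex multiplication. It is not isogenous to a curve defined over $\Q$, for then every isogeny $\tau(\cE)\to\cE$ would have square degree. For such a $\Q$-curve, the main theorem of Le Fourn \cite{LF}, which refines \cite{Ell}, states that the projective image of $\bar\rho$ is ${\rm PGL}_2(\F_p)$ whenever $p\nmid rD_K$ and $p>\max(2\cdot10^{13},\,50|D_K|^{1/4}\log|D_K|)$.

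By Lemma~\ref{lem:frey}(1), $\bar\rho$ is unramified outside $6dp$ and has Serre weight $2$; here we use that $K$ and $\chi$ are unramified at $p$. At a prime $q\ge5$ dividing $d$ it is tame, so its conductor exponent is at most $2$. Its exponents at $2$ and $3$ are absolutely bounded, because $\rho$ is contained in the representation induced from $\rho_{\cE,p}\otimes\chi$.

Serre's conjecture \cite{KW} now provides $g$. Its Nebentypus is congruent to $\varepsilon$, and hence equal to it, since both have order less than $p$. The size of the image rules out complex multiplication.
\end{proof}

\section{The newforms that cannot be discarded}\label{sec:forms}

We start with a version of Mazur's trick. An argument of the same kind for inner twists appears in \cite{GPV2}.

\begin{lemma}\label{lem:mazur}
If $p$ is large, the newform $g$ of Proposition~\ref{prop:lower} satisfies
\begin{equation}\label{eq:rat}
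a_q(g)\in\gamma(\Frob_q)\,\Q\qquad\text{for every prime }q\nmid6d.
\end{equation}
\end{lemma}

\begin{proof}
The quotients $\gamma(\sigma)\gamma(\sigma')/\gamma(\sigma\sigma')$ are rational. So for each automorphism $\iota$ of $\Qb$, the function $\xi_\iota=\iota(\gamma)/\gamma$ is a character of $\Gal_\Q$. It satisfies $\xi_\iota^2=\iota(\varepsilon)/\varepsilon$. Its restriction to $\Gal_K$ is a power of $\chi$, so its conductor divides $(6d)^{O(1)}$.

Condition \eqref{eq:rat} at $q$ says that $\iota(a_q(g))=\xi_\iota(q)a_q(g)$ for all $\iota$. Consider the two cusp forms with coefficients $\iota(a_n(g))$ and $\xi_\iota(n)a_n(g)$ for $\gcd(n,6d)=1$, and $0$ for other $n$. They have the same Nebentypus and level dividing $(6d)^{O(1)}$, and their coefficients are obtained from those of prime index by the same recursion. By Sturm's bound, if \eqref{eq:rat} fails, then it fails at a prime $q\le(2d)^{O(1)}$. In particular $q\neq p$.

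For this prime, $\Tr\bar\rho(\Frob_q)$ is the reduction of $\gamma(\Frob_q)n$ for an integer $n$ with $|n|\le2q$. Indeed, if $q\nmid c$, then $\phi(\Frob_q)$ acts on the reduction of $\cE$ as an endomorphism of degree $q$ or $rq$, and $n$ is its trace. If $q\mid c$, then $q$ splits, the reduction is multiplicative and $n=\pm(q+1)$.

Thus $p$ divides the norm of the non-zero algebraic integer $r(a_q(g)-\gamma(\Frob_q)n)$. Its conjugates have absolute value at most $12q$. It lies in an extension of degree at most $2$ of the coefficient field of $g$, and that field has degree at most $\dim S_2(\Gamma_1(N))\le N^2$. Hence $p\le(12q)^{2N^2}=(2d)^{O(d^4)}$, so $p$ is not large.
\end{proof}

\begin{thm}\label{thm:family}
Let $g$ be a weight $2$ newform without complex multiplication, whose level divides a power of $6d$, and which satisfies \eqref{eq:rat}. Then there are $s_0\in\cS$ and a character $\nu:\Gal_\Q\to\{\pm1\}$ such that
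\[
\rho_{g,p}\simeq\rho_{s_0}\otimes\nu.
\]
The twist $E_0=E_{s_0}\otimes\nu$ has no complex multiplication and has good reduction outside $6d$.
\end{thm}

The use of the Lie algebra below is modelled on Ribet \cite{R2}, and the choice of a lattice is a special case of an argument of Elkies \cite{Elk}.

\begin{proof}
The map $\phi_g=\gamma^{-1}\rho_{g,p}$ satisfies \eqref{eq:rel}, and $\Tr\phi_g(\Frob_q)\in\Q$ for $q\nmid6dp$. Let $W$ be the representation $\phi_g|_{\Gal_K}$. Since $g$ has no complex multiplication, $W$ is irreducible on every open subgroup \cite[\S4]{R1}.

\smallskip
\noindent{\bf An abelian variety.} Let $A_g$ be the abelian variety attached to $g$, and let $K'/K$ be the extension cut out by $\chi$. The Weil restriction from $K'$ to $K$ of $A_g\times K'$ has good reduction outside $6d$, and $W$ occurs in its Tate module. Choose a $K$-simple factor $B$ such that $W$ occurs in $V=V_p(B)\otimes\Qb_p$.

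Let $D=\End_K(B)\otimes\Q$, a division algebra of dimension $n^2$ over its centre $Z$. By Faltings' theorem \cite{Fa}, $V=\bigoplus_\iota W_\iota^{\,n}$, where $\iota$ runs over the embeddings $Z\to\Qb_p$ and the $W_\iota$ are irreducible and pairwise non-isomorphic. For $\q\nmid6dp$, the trace of $z\Frob_\q$ on $V$ is rational for all $z\in Z$. So there is $z_\q\in Z$ such that $\Frob_\q$ has trace $\iota(z_\q)$ on each $W_\iota$. One of the $W_\iota$ is $W$, hence $z_\q\in\Q$ when $\q$ has degree one. By Chebotarev's theorem all the $W_\iota$ are isomorphic. Therefore $Z=\Q$, $\dim B=n$ and $V=W\otimes\Qb_p^{\,n}$, where $D\otimes\Qb_p$ is the full matrix algebra of the second factor.

\smallskip
\noindent{\bf The isogeny.} By \eqref{eq:rel}, ${}^\tau W\simeq W\otimes\psi$. Faltings' theorem gives a quasi-isogeny $\mu:\tau(B)\to B$ over $\Qb$ with $\sigma(\mu)=\psi(\sigma)\mu$ for $\sigma\in\Gal_K$. The map $\delta\mapsto\mu\,\tau(\delta)\mu^{-1}$ is an automorphism of $D$. By the Skolem--Noether theorem, we can multiply $\mu$ by an element of $D^\times$ to make it the identity.

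Then $\Phi=\mu\circ\tau$ acts on $V$ and commutes with $D$, so it comes from an operator on $W$. It satisfies $\Phi\sigma=\psi(\sigma)(\tau\sigma\tau^{-1})\Phi$ for $\sigma\in\Gal_K$, just as $\phi_g(\tau)$ does. By Schur's lemma, $\Phi=\lambda\phi_g(\tau)$ with $\lambda\in\Qb_p^\times$.

We claim that $\lambda$ is rational. As $g$ has no complex multiplication, there is a prime $q\nmid6dp$, inert in $K$, with $a_q(g)\neq0$. The operator $\mu\circ\Frob_q=\lambda\phi_g(\Frob_q)$ is induced by a rational multiple of an endomorphism of the reduction of $B$. So its trace $n\lambda\Tr\phi_g(\Frob_q)$ on $V$ is rational, which proves the claim. Dividing $\mu$ by $\lambda$, we get
\[
\Phi=\phi_g(\tau),\qquad \mu\circ\tau(\mu)=\Phi^2=r.
\]

\noindent{\bf The dimension.} The tangent map of $\mu$, divided by $\sqrt{-r}$, is fixed by $\Gal_K$. Composing it with $\tau$ gives a semilinear endomorphism $J$ of the $K$-vector space $\Lie(B)$. It commutes with $D$, and
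\[
J^2=\frac{r}{\sqrt{-r}\cdot\tau(\sqrt{-r})}=1.
\]
Its fixed space has dimension $n$ over $\Q$ and is a vector space over $D$. Hence $n^2\mid n$, and $B$ is an elliptic curve. It has no complex multiplication, by the irreducibility of $W$ on open subgroups.

\smallskip
\noindent{\bf The parameter.} Let $\Lambda$ be the adelic Tate module of $B$. The lattice $\Lambda+\Phi\Lambda\subset\Lambda\otimes\Q$ is stable under $\Gal_K$ and under $\Phi$, and it is the Tate module of a curve which is $K$-isogenous to $B$. Replacing $B$ by this curve makes $\mu$ a true isogeny, necessarily of degree $r$.

The subgroup $C=\ker\tau(\mu)$ of $B$ is stable under $\Gal_K$, so $(B,C)\simeq(E_{s_0},C_{s_0})$ over $\Qb$ for some $s_0\in K$. The relation $\mu\circ\tau(\mu)=r$ shows that the conjugate pair $(\tau(B),\ker\mu)$ is isomorphic to $(B/C,B[r]/C)$. By Lemma~\ref{lem:isog}, this last pair has parameter $1-s_0$. Hence $s_0\in\cS$.

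Identify $B$ with $E_{s_0}$ over $\Qb$. For $\sigma\in\Gal_\Q$, each of $\phi_g(\sigma)$ and $\phi_{s_0}(\sigma)$ consists of $\sigma$ followed by an isogeny $\sigma(E_{s_0})\to E_{s_0}$. The two isogenies have the same degree, so they differ by a sign $\nu(\sigma)$. Thus $\rho_{g,p}=\nu\rho_{s_0}$, which forces $\nu$ to be a character. Finally $B\simeq E_{s_0}\otimes\nu$ over $K$.
\end{proof}

\begin{coro}\label{coro:main}
Let $(a,b,c)$ be a non-trivial primitive solution with $p$ large. Let $s_0$, $\nu$ and $E_0$ be attached to its newform by Theorem~\ref{thm:family}, and put $T_0=T(s_0)$.
\begin{enumerate}
\item $\cE[p]\simeq E_0[p]$ as $\Gal_K$-modules. Moreover, there is an isomorphism $\theta:E_s[p]\to E_{s_0}[p]$ such that $\theta\phi_s(\sigma)=\pm\phi_{s_0}(\sigma)\theta$ for all $\sigma\in\Gal_\Q$. When $r=3$ the sign is $\nu(\sigma)$.
\item If $q\nmid6d$, then $v_q(T_0)$ is a non-negative multiple of $2r$.
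\item The logarithmic height of $T_0$ is at most $(2d)^{O(1)}$. In particular $p$ divides no negative valuation of $j(E_0)$.
\end{enumerate}
\end{coro}

\begin{proof}
(1) Cancel $\gamma$ in $\bar\rho\simeq\bar\rho_{s_0}\otimes\nu$. The resulting conditions on $\theta$ are linear over $\F_p$ and have a non-zero solution over $\overline\F_p$. So they have one over $\F_p$, and it is invertible because $\bar\rho$ is irreducible.

(2) Put $h=v_q(T_0)$. Since $E_0$ has good reduction above $q$, Lemma~\ref{lem:val} shows that $h\ge0$, and that $v_\q(\Delta(E_{s_0}))=-(r+1)h/2$ is divisible by $6$. Also $h$ is even, by \eqref{eq:T}. Hence $2r\mid h$.

(3) By (2) and \eqref{eq:T}, we have $T_0=Ax^{2r}$ and $1-Ax^{2r}=A'y^2$, where $x,y\in\Z[1/6d]$ and $A,A'$ are positive divisors of $(6d)^5$. Put $n=2r$, and let $S$ consist of $\infty$ and the primes dividing $6d$. By \cite[Theorem 2.2]{BEG}, the logarithmic height of $x$ is at most
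\[
(4n\,\#S)^{212n^4\#S}(6d)^{20n^3}\max(A,A')^{50n^4}.
\]
This is $(2d)^{O(1)}$, because $(\#S-1)!\le6d$. The last assertion follows from Lemma~\ref{lem:val}(3).
\end{proof}

We keep this notation in the rest of the article.

\section{Solutions of the equation $x^4+dy^2=z^p$}\label{sec:eq1}

\begin{thm}\label{thm:eq1}
Let $(a,b,c)$ be a non-trivial primitive solution of \eqref{eq:1} with $p$ large. Then $c$ is even, and $T_0=u^4/2^k$ for a solution $(u,w,k)$ of \eqref{eq:exc1}.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:frey}(1), $E_0[p]\simeq\cE[p]$ is unramified at the odd primes not dividing $p$. Lemma~\ref{lem:inertia} and Corollary~\ref{coro:main}(3) show that $E_0$ has good reduction at these primes. It also has good reduction above $p$, since $p\nmid6d$.

Let $q$ be odd and put $h=v_q(T_0)$. By Lemma~\ref{lem:val}, $h\ge0$ and $6$ divides $v_\q(\Delta(E_{s_0}))=-3h\,v_\q(q)/2$. So $4\mid h\,v_\q(q)$, and $h$ is even. If $h>0$, then \eqref{eq:T} gives $h\equiv v_q(d)\pmod2$; hence $q\nmid d$ and $4\mid h$. As $0<T_0<1$, we conclude that $T_0=u^4/2^k$ with $u$ odd and $k\ge1$. By \eqref{eq:T},
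\[
u^4+dw^2=2^k\qquad\text{with $w$ odd}.
\]

Suppose that $c$ is even. By Lemma~\ref{lem:val}(3), $j(\cE)$ has valuation $8-p\,v_2(c)$ at one prime above $2$. This is negative and prime to $p$. By Lemma~\ref{lem:inertia}(1), $j(E_0)$ is not integral there, that is, $k\ge9$.

Suppose that $c$ is odd. Then $j(\cE)$ is integral above $2$. So is $j(E_0)$, by Lemma~\ref{lem:inertia}(1) and Corollary~\ref{coro:main}(3), and therefore $k\le8$. If $k=1$ then $d=1$, and there are no solutions for $p\ge211$ by \cite{Ell}. So $2\le k\le8$, whence $d\equiv3\pmod4$ and $2$ is unramified in $K$. We claim that some quadratic twist of $E_{s_0}$ has conductor exponent at most $7$ at some prime $\q\mid2$.
\begin{itemize}
\item If $k=2,3$, choose $\q$ with $v_\q(s_0)=0$. The model $E_{s_0}$ is integral and $v_\q(\Delta)=k+4\le7$.
\item If $k\ge4$, choose $\q$ with $v_\q(s_0)=k-2$. The twist of $E_{s_0}$ by $2$ has the integral model
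\[
y^2+2xy=x^3+\tfrac{s_0}{4}x,\qquad v_\q(\Delta)=2k-4.
\]
This suffices for $k=4,5$. For $k=6,7$, Tate's algorithm passes the types II, III and IV, so the special fibre has at least five components, and Ogg's formula bounds the exponent by $2k-8\le6$. For $k=8$, rescaling by $2$ gives good reduction.
\end{itemize}
A quadratic character of $K_\q$ has conductor exponent at most $3$. Hence the conductor exponent of $E_0$ at $\q$ is at most $\max(7,2\cdot3)=7$. That of $\cE$ is $8$ by Lemma~\ref{lem:frey}(2), which contradicts Lemma~\ref{lem:inertia}(2).
\end{proof}

This proves Theorem A(1).

\section{Solutions of the equation $x^2+dy^6=z^p$}\label{sec:eq2}

In this section $r=3$, and $(a,b,c)$ is a non-trivial primitive solution with $p$ large. The Frey curve now has additive reduction at the odd primes dividing $d$, so we need finer information there. We first determine the twist.

\begin{lemma}\label{lem:nu}
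The character $\nu$ belongs to the group generated by $\psi_{-3}$ and $\psi_{-d}$.
\end{lemma}

\begin{proof}
Since $E_{s_0}$ has a $K$-rational point of order $3$, the character $\nu|_{\Gal_K}$ occurs in $E_0[3]$. So $\nu$ is unramified outside $6d$, and its conductor divides $24d$. If the lemma fails, Linnik's theorem gives a prime $q\nmid6d$ with $q\le(2d)^{O(1)}$, which splits completely in $K(\sqrt{-3})$ and has $\nu(q)=-1$. Let $\q\mid q$. Then $a_\q(E_0)\equiv-2\pmod3$.

If $q\nmid c$, then $a_\q(\cE)\equiv2\pmod3$ and $p$ divides $a_\q(\cE)-a_\q(E_0)$. If $q\mid c$, then $p$ divides one of $q+1\pm a_\q(E_0)$. These integers are non-zero and of size $O(q)$, a contradiction.
\end{proof}

Let $I_q$ denote an inertia group at $q$. By the lemma, there is a sign $\eta$ such that $\nu(\sigma)=\eta$ for every prime $q\neq3$ and every $\sigma\in I_q\setminus\Gal_K$.

\begin{lemma}\label{lem:sign}
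If $q\neq3$ ramifies in $K$, then $v_q(4T_0)\equiv\eta\,v_q(4d)\pmod3$.
\end{lemma}

\begin{proof}
Put $h=v_q(4T)$ and $h_0=v_q(4T_0)$. Both are non-negative by Lemma~\ref{lem:val}(2). In particular $q\nmid c$ and $h\equiv v_q(4d)\pmod 3$. The discriminants of $E_s$ and $E_{s_0}$ have valuations $-4h$ and $-4h_0$ at $\q\mid q$. By Lemma~\ref{lem:inertia}(2), $3\mid h$ if and only if $3\mid h_0$. We may therefore assume that $h$ and $h_0$ are prime to $3$.

Choose $\sigma\in I_q\setminus\Gal_K$ such that $\zeta=\sigma(\sqrt[3]q)/\sqrt[3]q\neq1$. We claim that
\begin{equation}\label{eq:trace}
\Tr\phi_s(\sigma)=\sqrt{-3}\,(\zeta^h-\zeta^{-h}),
\end{equation}
and likewise for $s_0$ and $h_0$. The right hand side is $\pm3$, and its sign determines $h$ modulo $3$. So the lemma follows from the claim and Corollary~\ref{coro:main}(1).

To prove \eqref{eq:trace}, consider the regular domain $R=\Z[\frac13,\zeta][X,Z^{\pm1}]/(X^3-Z^3-1)$ and the curves
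\[
\mathcal F:y^2+3Xxy+y=x^3,\qquad \mathcal F':y^2+3(X/Z)xy+y=x^3.
\]
They are elliptic curves over $R$, since their discriminants are $27Z^{\pm3}$. Over the fraction field they are the rescalings of $E_{X^{-3}}$ by $1/X$ and of $E_{1-X^{-3}}$ by $Z/X$. Lemma~\ref{lem:isog} thus gives an isogeny $\mathcal F'\to\mathcal F$ which multiplies differentials by $\sqrt{-3}/Z$. It extends over $R$ because $R$ is normal.

Let $\alpha^3=s$, and specialize at the point $(X,Z)=(1/\alpha,\sigma(\alpha)/\alpha)$, which is integral at the chosen place above $q$. Then $\mathcal F$ becomes a good model of $E_s$, the curve $\mathcal F'$ becomes its conjugate under $\sigma$, and the isogeny becomes $\mu_s$. Since $\sigma$ acts trivially on the residue field, $\phi_s(\sigma)$ acts as the reduction of this isogeny, and that depends only on the reduction of the point.

As $h>0$, we have $X\equiv0$ and $Z^3\equiv-1$. As $\alpha^2(\sqrt[3]q)^h$ is a unit, we have $Z^2\equiv\zeta^{-h}$. So the point has the same reduction as $(0,-\zeta^h)$. At the latter point, the isogeny is the complex multiplication of $y^2+y=x^3$ by $-\sqrt{-3}\,\zeta^{-h}$. Its trace is \eqref{eq:trace}.
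\end{proof}

\begin{thm}\label{thm:eq2}
If $d\neq5$, then $\gcd(c,6)>1$ and $d$ is exceptional for \eqref{eq:2}.
\end{thm}

\begin{proof}
Write $T_0=m/n$ in lowest terms, with $0<m<n$. By \eqref{eq:T}, $m(n-m)$ is $d$ times a square, so $\gcd(d,n)=1$. Corollary~\ref{coro:main}(2) then gives $n=2^k3^l$. We show that every prime $q\mid d$ divides $m$, necessarily to an odd power.
\begin{itemize}
\item If $q\ge5$, Lemma~\ref{lem:sign} gives $v_q(m)\equiv\eta\pmod3$. Hence $v_q(m)\equiv\eta\pmod 6$.
\item If $q=2$, the same lemma gives $v_2(m)\equiv1\pmod3$. Hence $v_2(m)\equiv1\pmod6$.
\item Suppose that $q=3$ and $3\nmid m$. Then the model $E_{s_0}$ is integral at $\q\mid3$, with $v_\q(\Delta)=6$. Quadratic characters are tame at $\q$, so $E_0$ has conductor exponent at most $6$. This contradicts Lemmas~\ref{lem:frey}(3) and~\ref{lem:inertia}(2).
\end{itemize}
It follows that $n-m=u^2$ and that $m$ is $d$ times a square. Together with Corollary~\ref{coro:main}(2), this gives \eqref{eq:exc2} with $e\equiv\eta\pmod6$.

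If $2\mid c$, then $v_2(108\,T)=2-p\,v_2(c)$, and if $3\mid c$, then $v_3(108\,T)=3-p\,v_3(c)$. Both numbers are negative and prime to $p$. By Lemmas~\ref{lem:val}(3) and~\ref{lem:inertia}(1) and Corollary~\ref{coro:main}(3),
\[
2\mid c\iff k\ge3,\qquad 3\mid c\iff l\ge4.
\]
It remains to exclude $\gcd(c,6)=1$. In that case $k\le2$ and $l\le3$, and both curves have potentially good reduction above $6$.

If $k=2$, then $d\equiv3\pmod4$. At a prime above $2$, the discriminant of $E_{s_0}$ has valuation $0$, and that of $E_s$ has valuation $-4-12v_2(b)$, which is prime to $3$. If $l$ is odd, then $3$ splits. At one prime above $3$, the discriminant of $E_{s_0}$ has even valuation $3+l$, and that of $E_s$ has odd valuation $3-12v_3(b)$. Both cases contradict Lemma~\ref{lem:inertia}(2). So $n\in\{2,9,18\}$, and $u^2+m=n$ is one of
\[
1+1=2,\qquad 1+8=9,\qquad 4+5=9,\qquad 1+17=18.
\]
In the first case $d=1$, and there are no solutions by \cite{BC}. In the second $d=2$, and the condition $v_2(m)\equiv1\pmod 6$ fails. In the third $d=5$, which we have excluded. In the last $d=17$, and Lemma~\ref{lem:sign} gives $\eta=1$ at $q=17$ but $\eta=-1$ at $q=2$.
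\end{proof}

This proves Theorem B(1).

\section{The exceptional values of $d$}\label{sec:exc}

\subsection{Their density}
We use the standard fact that the integers with no prime factor in a given set of primes of positive density form a set of density zero.

\begin{lemma}\label{lem:density}
Let $n\in\{4,6\}$. The positive square-free $d$ such that $1-x^n\in d\,\Q^{\times2}$ for some $x\in\Z[1/6]$ have density zero.
\end{lemma}

\begin{proof}
Fix $0<\delta<1/2$ and let $X\to\infty$. By Brun's sieve, $O(\sqrt\delta X)$ integers $d\le X$ have no prime factor $q>X^\delta$ with $q\equiv-1\pmod n$. It suffices to show that the other values of $d\le X$ in our set number $o(X)$.

If such a prime $q$ divides $d$, then $x\equiv\pm1\pmod q$, and we may assume that $x\equiv1$. Put $f(x)=(1-x^n)/(1-x)$. The numbers $f(x)$ and $1-x$ are coprime in $\Z[1/6]$. So $d'f(x)$ is a square for some square-free $d'$ dividing $6d/q$, and $|d'|\le6X^{1-\delta}$.

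The polynomial $d'f$ has degree at least $3$ and splits over $\Q(\zeta_n)$, and its discriminant is a unit in $\Z[1/6d']$. By \cite[Theorem 1]{ES}, the number of $x\in\Z[1/6d']$ at which it is a non-zero square is at most $e^{O(\omega(6d'))}$, where $\omega$ counts prime factors. This is $X^{o(1)}$. Since $x$ determines $d$, we obtain at most $X^{1-\delta+o(1)}$ values of $d$.
\end{proof}

\begin{proof}[Proof of Theorem A(2)]
Reducing \eqref{eq:exc1} modulo $8$ gives $d\equiv7\pmod8$. If $4\mid k$, Lemma~\ref{lem:density} applies. If $4\nmid k$, then $2^k$ is not a fourth power modulo any prime $q\equiv5\pmod8$, so $d$ has no such prime factor. This proves that the density is zero.

If $k$ is odd, then $2$ is a square modulo every prime factor of $w$. So $w^2\equiv1\pmod{16}$ and $d\equiv15\pmod{16}$. Suppose that $d$ is prime and $k=2h$, with $h\ge5$. One of the coprime numbers $2^h\pm u^2$ is a square, and it is $2^h+u^2$, because the other is $7$ modulo $8$. This forces $|u|=2^{h-2}-1$, contradicting $u^2<2^h$.
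\end{proof}

\begin{proof}[Proof of Theorem B(2)]
The congruences follow by reducing \eqref{eq:exc2} modulo $8$ or $3$, since $m$ is $d$ times a square. The number $2^k3^l$ is a square modulo every prime $q\ge5$ dividing $d$, so we may assume that $k$ and $l$ are even. Put
\[
x_\pm=\tfrac12\bigl(1\pm 2^{-k/2}3^{-l/2}u\bigr).
\]
These are positive elements of $\Z[1/6]$ with sum $1$ and product $m/(2^{k+2}3^l)$. If one of them is a sixth power, Lemma~\ref{lem:density} applies. Otherwise write
\[
x_\pm=\epsilon_\pm d_\pm^{\,e}y_\pm^6,\qquad d_+d_-=d/\gcd(d,6),\quad\epsilon_\pm\mid6^5,\quad y_\pm\in\Z[1/6],
\]
with $\epsilon_\pm,d_\pm$ positive integers. Then $\epsilon_\pm d_\pm^{\,e}$ is not a sixth power, but it is a non-zero sixth power modulo every prime dividing $d_\mp$. Fix $e$ and $\epsilon_\pm$. By symmetry, it is enough to show that there are $o(X)$ such pairs with $d_-\le d_+$ and $d_-d_+\le X$.

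For each fixed $d_-$, the number $\epsilon_-d_-^{\,e}$ is a non-square or a non-cube. So $d_+$ avoids a set of primes of positive density, and we get $o(X)$ pairs.

The pairs with $Y<d_-\le2Y$, where $2\le Y\le\sqrt X$, lie in the box $[1,2Y]\times[1,X/Y]$. Modulo each prime $q\ge5$ they miss $2(q-1)(1-1/\gcd(6,q-1))$ of the $q^2$ classes. This proportion is asymptotic to $5/(3q)$ if $q\equiv1\pmod3$, and to $1/q$ if $q\equiv2\pmod3$. The two-dimensional large sieve \cite[Chapter 12]{S3}, with moduli up to $\sqrt Y$, bounds the number of these pairs by $O(X/(\log Y)^{4/3})$. Summing over $Y=2^i$ with $i\ge i_0$ gives $O(Xi_0^{-1/3})$. Since $i_0$ is arbitrary, the proof is complete.
\end{proof}

\subsection{A positive proportion of exponents}
We follow the symplectic method of Halberstadt and Kraus \cite{HK}, which was applied to particular cases of \eqref{eq:2} in \cite{GPV1}. An isomorphism $\theta:E[p]\to E'[p]$ raises the Weil pairing to a power $\det\theta\in\F_p^\times$. Let $E$ and $E'$ be defined over $\Q_q$, with $q\neq p$, and suppose that $v_q(j(E))$ and $v_q(j(E'))$ are negative and prime to $p$. If $\theta$ commutes with the Galois action up to sign, then
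\begin{equation}\label{eq:KO}
\det\theta\cdot v_q(j(E))\,v_q(j(E'))\quad\text{is a square modulo }p.
\end{equation}
This is the criterion of Kraus and Oesterl\'e \cite{KO}, applied to the Tate curves of which $E$ and $E'$ are twists. At primes of potentially good reduction we use the following qualitative form of the criteria of Freitas and Kraus \cite{FK}, which also applies to the operators $\phi_s(\sigma)$.

\begin{lemma}\label{lem:ss}
For each prime $q$ there is an effectively computable integer $R_q\ge1$ with the following property. Let $A,A'$ be elliptic curves over $\overline\F_q$. Let $x_1,x_2\in\End A$ and $y_1,y_2\in\End A'$ have degree at most $q$, with $x_1x_2\neq x_2x_1$. If $p\nmid R_q$ and $\theta:A[p]\to A'[p]$ is an isomorphism with $\theta x_i=y_i\theta$, then $\det\theta$ is a square times a positive divisor of $R_q$.
\end{lemma}

\begin{proof}
The commutator of $x_1$ and $x_2$ has degree at most $4q^2$, so it is non-zero on $A[p]$ for $p>2q$. Then $y_1$ and $y_2$ do not commute either, and both curves are supersingular. This leaves a finite computable list of tuples $(A,A',x_i,y_i)$.

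The group $H=\Hom(A,A')$ is free of rank $4$, and $H/pH=\Hom(A[p],A'[p])$. Consider the map $H\to H^2$ given by $h\mapsto(hx_i-y_ih)_i$. Its kernel has rank at most one, because $x_1$ and $x_2$ generate the quaternion algebra $\End A\otimes\Q$. If its cokernel has no $p$-torsion, then $\theta$ is a scalar multiple of a generator $h$ of the kernel. So $\det\theta$ is a square times $\deg h$. Let $R_q$ be the product of $(2q)!$, of the orders of the torsion subgroups of all these cokernels, and of all these degrees.
\end{proof}

Below, $M_d$ is taken to be a multiple of $24$ greater than $N_d+1$. If $p\equiv-1\pmod{M_d}$, then $p$ is large. By quadratic reciprocity, every positive divisor of $M_d$ is a square modulo $p$, while $-1$ is not.

\begin{proof}[Proof of Theorem A(3)]
By Theorem~\ref{thm:eq1} we may assume that $d\equiv7\pmod8$. Then $d$ has a prime factor $q\equiv5,7\pmod8$. Corollary~\ref{coro:main}(3) bounds the exponent $k$ in $T_0=u^4/2^k$ effectively. Choose $M_d$ divisible by $R_q$, and by $k-8$ for all $k\ge9$ up to this bound. Suppose that there is a solution with $p\equiv-1\pmod{M_d}$, and let $\theta$ be as in Corollary~\ref{coro:main}(1).

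Since $v_q(T)=v_q(T_0)=0$, both $E_s$ and $E_{s_0}$ have good reduction at $\q\mid q$. In a decomposition group at $q$, take $\sigma_1\in I_q\setminus\Gal_K$ and a Frobenius element $\sigma_2\in\Gal_K$. On the reduction of $E_s$, the operator $\phi_s(\sigma_1)$ acts as the reduction of $\mu_s$, and $\phi_s(\sigma_2)$ acts as the Frobenius endomorphism. These anticommute, because $\sigma_2(\mu_s)=\psi_{-2}(q)\mu_s=-\mu_s$. The same holds for $s_0$. By Lemma~\ref{lem:ss}, $\det\theta$ is a square.

On the other hand, $2$ splits in $K$ and $c$ is even. At a prime above $2$, the valuation of $j(E_s)$ is negative and congruent to $8$ or $16$ modulo $p$, and that of $j(E_{s_0})$ is $-(k-8)$ or $-2(k-8)$. Their product is not a square modulo $p$, which contradicts \eqref{eq:KO}.
\end{proof}

\begin{proof}[Proof of Theorem B(3)]
By Theorem~\ref{thm:eq2} we may assume that $c$ is divisible by some $\ell\in\{2,3\}$. We use the rational Frey curve of \cite{BC,GPV1},
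\[
F:y^2=x^3+3db^2x+2da,\qquad\Delta(F)=-1728d^2c^p,\qquad j(F)=1728\,db^6/c^p.
\]
By Mazur's isogeny theorem, modularity and level lowering, $F[p]$ arises from a newform with trivial Nebentypus and level dividing $2^83^5d^2$. This newform is rational once $p$ exceeds an effective bound (see \cite{Si}), and we take $M_d-1$ above that bound. So there is an isomorphism of Galois modules $\theta:F[p]\to F_0[p]$, where $F_0$ belongs to a finite computable set of elliptic curves over $\Q$. Choose $M_d$ divisible by all negative valuations of their $j$-invariants, and by $R_q$ for all primes $q\mid3d$. Let $p\equiv-1\pmod{M_d}$.

The valuation $v_\ell(j(F))$ is negative and congruent to $6$ or $3$ modulo $p$. Hence $v_\ell(j(F_0))<0$, by Lemma~\ref{lem:inertia}(1), and \eqref{eq:KO} shows that $\det\theta$ is not a square.

If $3\nmid c$, put $q=3$; then $v_q(\Delta(F))$ is odd. If $3\mid c$, then $d\equiv2\pmod3$, and we take a prime $q\mid d$ with $q\equiv2\pmod3$; then $v_q(\Delta(F))\in\{2,8\}$. In both cases $F$ has potentially good reduction at $q$, and so does $F_0$, by Lemma~\ref{lem:inertia}(1). By Lemma~\ref{lem:inertia}(2), the order of inertia is divisible by $4$ in the first case and by $3$ in the second. So its prime-to-$q$ part does not divide $q-1$, and the image of the decomposition group is not abelian.

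This image is generated by inertia and a Frobenius element. They act on the reductions of $F$ and $F_0$ over $\overline\F_q$ through endomorphisms of degree $1$ and $q$ respectively \cite{ST}. Two of these generators do not commute. Lemma~\ref{lem:ss} then shows that $\det\theta$ is a square, a contradiction.
\end{proof}

\begin{remark}\label{rem:limit}
Exceptional values do occur. For instance $5^4+399=2^{10}$ and $3^4+431=2^9$ for \eqref{eq:1}, and $1+7=2^3$ for \eqref{eq:2}. A solution of \eqref{eq:exc1} gives the curve $y^2=x^3+4ux^2+2(u^2+w\sqrt{-d})x$. It has good reduction outside $2$, no complex multiplication, and the same shape as the Frey curve. Its newform therefore passes the test of \cite[Section 6]{PV1} at every auxiliary prime. The identity $2^2+5=3^2$ has the same effect on $x^2+5y^6=z^p$. The Frey--Mazur conjecture over $K$ would remove these obstructions for all sufficiently large $p$, but we do not know how to do so unconditionally.
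\end{remark}

\end{document}
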